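# A new integrable three parameter model of strongly correlated electrons and the classification of solvable chains with pair hopping or spin exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Hermitian nearest-neighbour electron chains with nonvanishing correlated hopping, interactions between opposite spins, and pair hopping or spin exchange. In this class, which has 24 real couplings, the chains solvable by the Bethe ansatz form exactly three families with three parameters each. One contains the model of Bariev, Klümper and Zittartz, whose integrability condition is thereby shown to be necessary. The second is of quantum deformed Hubbard type. The third is new, and for it we construct the Bethe wave functions and infinitely many commuting local charges.

PACS 71.10.Fd, 71.27.+a, 02.30.Ik

Much of what is known exactly about correlated electrons comes from a few solvable chains, among them the Hubbard model [1], the supersymmetric $tJ$ model [2] and the correlated hopping model [3]. Bariev, Klümper and Zittartz [4] found a solvable two parameter chain with pair hopping. It is an anisotropic version of the supersymmetric $U$ model [5] and derives from $U_q(gl(2|1))$ [6]. Links [7] added a complex phase to the isotropic model; see [8] for a deformed construction.

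Alcaraz and Bariev [9] included spin exchange and found two more two parameter models, A and B. They checked the three and four electron sectors by computer and left the general solvability problem open. Beisert and Koroteev [10] obtained a three parameter extension of model B from a quantum superalgebra. To our knowledge no such extension of model A is known, and existing classifications assume more structure, such as non-abelian symmetry [11] or purely unitary correlated hopping [12].

In this letter we solve the problem of [9] for Hermitian chains with nonvanishing correlated hopping and with pair hopping or exchange, allowing complex couplings. The solution contains a new three parameter model.

We start from $H=-\sum_jh_j$ with

$$
h_j=\sum_{\sigma=1,2}(\Gamma_\sigma T_\sigma+h.c.)+(JT_1T_2^\dagger+t_pT_1T_2+h.c.)+\frac U2(n_1n_2+n_1'n_2')+V_1n_1n_2'+V_2n_2n_1'+W. \tag{1}
$$

Here $T_\sigma=c^\dagger_{j\sigma}c_{j+1,\sigma}$, $n_\sigma=n_{j\sigma}$ and $n'_\sigma=n_{j+1,\sigma}$. The factor $\Gamma_\sigma$ equals $1,\beta_\sigma,\bar\alpha_{3-\sigma},\omega_\sigma$ when the opposite spin has occupation numbers $(0,0),(0,1),(1,0),(1,1)$ on the bond. The term $W$ is any real combination of products of three or four number operators. We assume

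$$
\alpha_1\alpha_2\beta_1\beta_2\ne0,\qquad (J,t_p)\neq(0,0). \tag{2}
$$

Hamiltonians are identified if they are related by the spin flip or by a transformation $\exp(i\theta\sum_{j<l}n_{j1}n_{l2}+i\theta'\sum_jn_{j1}n_{j2})$ of the type used in [12]. Such transformations preserve the form (1) and multiply $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$ by independent phases.

We call $H$ *solvable* if, for every $N$ and generic $x_1,\dots,x_N$, the eigenvalue equation on the infinite chain has solutions

$$\Psi=\sum_\pi\mathcal A_\pi\prod_ix_{\pi(i)}^{\,j_i},$$

where $j_1\le\dots\le j_N$ are the electron positions. The amplitudes may depend on the sequence of states of the occupied sites, but not on their positions. The $2^N$ amplitudes $\mathcal A_{\rm id}$ without double occupancy must be freely prescribable.

We shall prove the following. *Under (2), $H$ is solvable if and only if it belongs to one of the families (A), (B), (C).* The first two have real $J$ and $\rho$ with $0<|J|<1$ and $\rho\ne0$. With $s=\sqrt{1-J^2}$ and $\varepsilon=\mathrm e^{i\varphi}$, both satisfy

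$$
V_1=J\rho,\quad V_2=J/\rho,\quad t_p=-J\bar\varepsilon,\quad\omega_1=\omega_2=\bar\varepsilon,\quad JU=\alpha_1\bar\alpha_2+\beta_1\bar\beta_2-2\cos\varphi. \tag{3}
$$

The remaining conditions, and the third family, are

$$
\text{(A)}\quad \alpha_\sigma=\bar\beta_\sigma=s\,\mathrm e^{i\varphi_\sigma},\quad \varphi=\varphi_1+\varphi_2,\quad W=0,\quad k:=\alpha_1-\rho\alpha_2\in\mathbb R\setminus\{0\}, \tag{4}
$$

$$
\text{(B)}\quad \alpha_1=\rho\alpha_2=s\varepsilon,\quad\beta_1=\rho\beta_2=s\rho,\quad W=(V_1-V_2)\,n_2n_2'(n_1'-n_1), \tag{5}
$$

$$
\text{(C)}\quad \begin{aligned}&J=V_\sigma=W=0,\quad\alpha_\sigma=\beta_\sigma>0,\quad\omega_\sigma=\alpha_1\alpha_2,\\ &|t_p|^2=(1-\alpha_1^2)(1-\alpha_2^2),\quad U=2\,{\rm Re}\,t_p .\end{aligned} \tag{6}
$$

*Moreover, every member of (A) has infinitely many commuting local conserved charges.*

The Hamiltonian of [4] has $\alpha_{1,2}=\beta_{1,2}=\mathrm e^{-(\eta\pm\gamma)/2}$, with the signs of $U$ and $t_p$ reversed. For real $t_p\ne0$, (6) is their condition $t_p=U/2=\pm[2\mathrm e^{-\eta}(\cosh\eta-\cosh\gamma)]^{1/2}$, which is therefore necessary as well as sufficient. The phase of $t_p$ plays the role of the parameter of [7]. Family (B) extends model B of [9], as does the Hamiltonian of [10]. We claim no novelty for (B) and (C) as models.

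Family (A) is new. Reality of $k$ means $\sin\varphi_1=\rho\sin\varphi_2$, so three parameters are free. Model A of [9] is the case $\varphi_\sigma\in\pi\mathbb Z$.

We first solve the two electron problem. The states of a site are denoted $0,1,2,3$, with $3$ the doubly occupied state. We write all spin 1 creation operators to the left of the spin 2 operators, each group ordered along the chain, so that $T_\sigma$ acts without signs.

For electrons at sites $n<n'$ the amplitude is $\mathcal Ax_1^nx_2^{n'}+\tilde{\mathcal A}x_2^nx_1^{n'}$. Equal spins require $\tilde{\mathcal A}=-\mathcal A$. For opposite spins, $\mathcal A$ and $\tilde{\mathcal A}$ are columns with components $12$ and $21$. Put $p=x_1x_2$, $y=x_1+x_2$, $\tau=\bar t_p$, and let $p^n\Phi_3$ be the amplitude of a doubly occupied site $n$. The eigenvalue equation reads

$$
(1+p)(\mathcal A+\tilde{\mathcal A})=V\Phi+\ell\,\Phi_3,\qquad\Omega\,\Phi_3=\tilde\ell^{\,T}\Phi,\qquad\Phi=x_2\mathcal A+x_1\tilde{\mathcal A}, \tag{7}
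$$

where

$$
V=\begin{pmatrix}V_1&J\\ \bar J&V_2\end{pmatrix},\quad\ell_\sigma=\alpha_\sigma+\beta_\sigma p,\quad\tilde\ell_\sigma=\bar\beta_\sigma+\bar\alpha_\sigma p,\quad\Omega=(1+p)y-w,\quad w=\tau+Up+\bar\tau p^2 .
$$

Let $K=\Omega V+\ell\tilde\ell^{\,T}$ and $M=K/\Omega$. Then $\tilde{\mathcal A}=-S\mathcal A$ and $\Phi_3=b\mathcal A$, with

$$
S=\begin{pmatrix}r&t\\t'&r'\end{pmatrix}=(1+p-x_1M)^{-1}(1+p-x_2M),\qquad b=-\frac t{K_{12}}\,\tilde\ell^{\,T}(1+p-x_1\,{\rm adj}V). \tag{8}
$$

With $D=\det(1+p-x_1M)$ the entries are

$$
Dt=(x_1-x_2)(1+p)M_{12},\qquad Dr=(1+p)^2+p\det M-(1+p)(x_2M_{11}+x_1M_{22}). \tag{9}
$$

Exchanging the matrix indices gives $t'$ and $r'$.

By (2), $t\not\equiv0$. Also $r\not\equiv0$. Otherwise $r'\equiv0$ too, so $M_{11}=M_{22}$ and $(1+p)^2+p\det M=(1+p)yM_{11}$. Letting $y\to\infty$ gives $V_1=V_2=0$ and $(1+p)^2-p|J|^2=\ell_1\tilde\ell_1$. At $p=-1$ this forces $J=0$, and the identity then reduces to $w=0$. This contradicts (2).

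Next we show that the conditions on the two-body couplings are necessary. In a solvable model, configurations with all but two electrons far apart show that neighbouring amplitudes $\mathcal A_\pi$ are related by $-S$. Since $\mathcal A_{\rm id}$ is arbitrary, $S$ satisfies the Yang–Baxter equation [13,14]. Writing $t_{ij}=t(x_i,x_j)$ and so on, its components include

$$
\begin{gathered}
r_{13}(1-t'_{12}t_{23})=r_{12}r_{23}=r_{13}(1-t_{12}t'_{23}),\\
r_{23}(t_{13}-t_{12})=t_{23}r_{13}r'_{12},\qquad r_{12}(t'_{13}-t'_{23})=t'_{12}r_{13}r'_{23}.
\end{gathered}
$$

The first line makes $t/t'$ constant. As $M$ is Hermitian for $|x_i|=1$, this constant is a phase, which we remove by a choice of $\theta$. Then $J$ is real and $\ell_1\tilde\ell_2=\ell_2\tilde\ell_1$. Eliminating $r_{13}$ from the second line gives, with a constant $\Delta$,

$$
1+t^2-rr'=2\Delta t,\qquad t_{13}=\frac{t_{12}+t_{23}-2\Delta t_{12}t_{23}}{1-t_{12}t_{23}}. \tag{10}
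$$

By (8) and (9), the first relation is $(1+p)({\rm tr}M+2\Delta M_{12})=y\det M$, so $\Delta$ is real. We multiply by $\Omega$ and compare powers of $y$. With $d=V_1+V_2+2\Delta J$ the relation is equivalent to

$$
V_1V_2=J^2,\qquad d(1+p)^2=\tilde\ell^{\,T}{\rm adj}(V)\,\ell,\qquad dw=\ell_1\tilde\ell_1+\ell_2\tilde\ell_2+2\Delta\ell_1\tilde\ell_2. \tag{11}
$$

Hence $\det M=d(1+p)^2/\Omega$, and

$$
\frac{x_1-x_2}t=2\Delta x_1+\frac{(1+p)(\Omega-dp)}{K_{12}},\qquad K_{12}=J(1+p)y+\varepsilon+mp+\bar\varepsilon p^2. \tag{12}
$$

Here $m$ is real and we define $\varepsilon=\alpha_1\bar\beta_2-J\tau$.

Equation (12) gives $t(0,x)=-f(x)/g(x)$ with $f=x(Jx+\varepsilon)$ and $g=x-\tau$. This function is not constant, by (2). Setting $x_1=0$ in the second relation of (10) and relabelling, we find

$$
t(x_1,x_2)=\frac{f_1g_2-f_2g_1}G,\qquad G=f_1f_2+g_1g_2+2\Delta f_1g_2, \tag{13}
$$

where $f_i=f(x_i)$ and $g_i=g(x_i)$. Put $I=Jp-\tau(Jy+\varepsilon)$. Then $f_1g_2-f_2g_1=(x_1-x_2)I$ and $f_1g_2=x_1I+(\varepsilon+J\tau)p$. So (12) and (13) agree exactly when

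$$
(1+p)(\Omega-dp)\,I=K_{12}\left[(J\varepsilon p-\tau)y+J^2p^2+\mu p+\tau^2\right],\qquad\mu=1+\varepsilon^2+2\Delta(\varepsilon+J\tau). \tag{14}
$$

It remains to solve the polynomial identities (11) and (14).

Let $J=0$, so that $\tau\ne0$. The terms linear in $y$ in (14) give $\ell_1\tilde\ell_2=\varepsilon(1+p)^2$ with $\varepsilon$ real. After a change of phases, $\alpha_\sigma=\beta_\sigma>0$ and $\varepsilon=\alpha_1\alpha_2$. The other terms give $|\tau|^2=\mu$ and $U+d=\tau+\bar\tau$.

If $d\neq0$, then (11) makes $w$ a multiple of $(1+p)^2$. This means $U=\tau+\bar\tau$, a contradiction. Hence $d=0$, and (11) gives $V=0$ and $2\Delta\alpha_1\alpha_2=-\alpha_1^2-\alpha_2^2$. These are the two-body couplings of (C).

Now let $J\ne0$. The $y^2$ terms of (14) give $\tau=-J\varepsilon$, so $\varepsilon(1-J^2)=\alpha_1\bar\beta_2\ne0$. The terms linear in $y$ give

$$|\varepsilon|=1,\qquad J(U+d)+m+2\Delta(1-J^2)=0 .$$

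The $y^0$ terms at $p=-1$ give $(\varepsilon+\bar\varepsilon-m)(\varepsilon+\bar\varepsilon+2\Delta)=0$. If the second factor vanishes, the $y^0$ terms reduce to $U+d=-Jm$, and therefore $m=-2\Delta$. In either case $m=\varepsilon+\bar\varepsilon$, and then (14) holds identically. Thus (14) is equivalent to $\tau=-J\varepsilon$, $|\varepsilon|=1$ and

$$
\ell_1\tilde\ell_2=Jw+(1+p)(\varepsilon+\bar\varepsilon p)=(1-J^2)(\varepsilon-2\Delta p+\bar\varepsilon p^2)-Jdp. \tag{15}
$$

This contains the formula for $U$ in (3).

By (11), $V_1=J\rho$, $V_2=J/\rho$ and $d(1+p)^2=V_2(\ell_1-\rho\ell_2)(\tilde\ell_1-\rho\tilde\ell_2)$. So $\ell_1-\rho\ell_2=k(1+p)$, and we choose $\theta'$ to make $k$ real. Then

$$
d=Jk^2/\rho,\qquad2\Delta=k^2/\rho-\rho-1/\rho. \tag{16}
$$

If $k=0$, the last equation of (11) holds automatically. On $|p|=1$, (15) becomes $|\ell_2|^2=(1-J^2)|p+\varepsilon/\rho|^2$. Hence $J^2<1$, and up to a phase $\ell_2=s(\varepsilon/\rho+p)$ or $\ell_2=s(\varepsilon+p/\rho)$. The first choice is (B), and the second is its spin flip.

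If $k\ne0$, then $\ell_1\tilde\ell_2=\ell_2\tilde\ell_1$ forces $\tilde\ell=\ell$, that is $\beta_\sigma=\bar\alpha_\sigma$. By (16), the coefficients of (15) say

$$\alpha_1\alpha_2=(1-J^2)\varepsilon,\qquad|\alpha_1|^2+\rho^2|\alpha_2|^2=(1-J^2)(1+\rho^2).$$

So $J^2<1$, and we can write $\alpha_{1,2}=s\lambda^{\pm1}\mathrm e^{i\varphi_{1,2}}$ with $\lambda>0$. At $p=0$ the last equation of (11) becomes

$$\lambda^2\mathrm e^{i(\varphi_1-\varphi_2)}+\lambda^{-2}\mathrm e^{-i(\varphi_1-\varphi_2)}=2\cos(\varphi_1-\varphi_2),$$

which forces $\lambda=1$. This is (A). That equation of (11) then holds for all $p$. Indeed, its $p^2$ coefficient is the conjugate of its constant term, and at $p=-1$ it follows from (15) and $\ell_1=\rho\ell_2$.

We turn to sufficiency, beginning with the Yang–Baxter equation. All three families satisfy (11) and (14), and hence (13). From (9),

$$
Gr=\frac I{K_{12}}\left[(1+p)(\Omega+dp)-x_2K_{11}-x_1K_{22}\right].
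$$

In (A) and (B), $I/K_{12}=J\varepsilon/(1+p)$. At $p=-1$ the matrix $K$ is a multiple of $V$ with $K_{12}=0$, so it vanishes. In (C), $I/K_{12}=-\tau/(1+p)^2$, and the bracket is divisible by $(1+p)^2$. Thus $Gr$ is a polynomial of degree at most two in each variable, and so is $Gr'$.

Define $q$ by $q+1/q=-2\Delta$, and put $F_\pm=f-q^{\pm1}g$ and $F=F_+F_-$. Then

$$
G\,(1+q^{\pm1}t)=F_\pm(x_1)F_\mp(x_2). \tag{17}
$$

By (10), $Gr\cdot Gr'=F(x_1)F(x_2)$. Unique factorization, together with $S(x,x)=1$, now gives

$$Gr=\nu(x_1)\tilde\nu(x_2),\qquad Gr'=\tilde\nu(x_1)\nu(x_2),\qquad \nu\tilde\nu=F .$$

In terms of $z=F_+/F_-$ this means

$$
t=\frac{z_1-z_2}{qz_2-z_1/q},\qquad r,\,r'=\left[\frac{\nu(x_1)\tilde\nu(x_2)}{\tilde\nu(x_1)\nu(x_2)}\right]^{\pm1/2}\frac{(q-1/q)\sqrt{z_1z_2}}{qz_2-z_1/q}. \tag{18}
$$

This is the six-vertex solution [14] up to a one-particle rescaling of the spin states, so the Yang–Baxter equation holds. The cases $q^2=1$ follow by continuity.

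The Yang–Baxter equation does not by itself settle the bonds that carry three or four electrons. To treat them we write the wave function as an ordered product in a Zamolodchikov algebra [15], as in the matrix product ansatz of Alcaraz and Lazo [16].

Take symbols $Z_\sigma(i)$, $i=1,\dots,N$, and set words with a repeated index $i$ equal to zero. Let $\mathbf Z_{ij}$ be the column $(Z_1(i)Z_2(j),\,Z_2(i)Z_1(j))^T$, and impose

$$Z_\sigma(j)Z_\sigma(i)=-Z_\sigma(i)Z_\sigma(j),\qquad\mathbf Z_{ji}=-S(x_i,x_j)\mathbf Z_{ij}.$$

By the Yang–Baxter equation and $S(x_j,x_i)S(x_i,x_j)=1$, the words with increasing indices form a basis. Define

$$
a_0(n)=1,\qquad a_\sigma(n)=\sum_ix_i^nZ_\sigma(i),\qquad a_3(n)=\sum_{i<j}(x_ix_j)^n\,b(x_i,x_j)\mathbf Z_{ij}.
$$

To the configuration $(i_n)$ assign $\Psi=\prod_na_{i_n}(n)$, ordered along the chain. The $2^N$ components of $\Psi$ in the basis have the required Bethe form.

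On a bond write $u_i=a_i(n)$, $v_i=a_i(n+1)$ and $[ij]=\sum\langle ij|h|i'j'\rangle u_{i'}v_{j'}$. Thus $[\sigma0]=v_\sigma$, $[0\sigma]=u_\sigma$ and

$$
[30]=\bar\alpha_1u_1v_2+\bar\alpha_2u_2v_1+\tfrac U2u_3+t_pv_3,\qquad[03]=\bar\beta_1u_1v_2+\bar\beta_2u_2v_1+\bar t_pu_3+\tfrac U2v_3 .
$$

Let $\mathfrak D$ be the derivation that multiplies $Z_\sigma(i)$ by $x_i+1/x_i$. By (7), $\mathfrak Da_i(n)=[i0]_n+[0i]_{n-1}$, where the subscript labels the bond. Therefore $\sum_jh_j\Psi=\mathfrak D\Psi$ follows once we have

$$
[ij]=[i0]\,v_j+u_i\,[0j]\qquad\text{for all }i,j. \tag{19}
$$

For at most two electrons, (19) holds by construction. With $P=u_1u_2$, $P'=u_2u_1$, $Q=v_1v_2$ and $Q'=v_2v_1$, these cases are $u_\sigma^2=v_\sigma^2=0$ and

$$
P+Q=V_1u_1v_2+Ju_2v_1+\alpha_1u_3+\beta_1v_3, \tag{20}
$$

$$
P'+Q'=Ju_1v_2+V_2u_2v_1+\alpha_2u_3+\beta_2v_3. \tag{21}
$$

On each $\mathbf Z_{ij}$, a two electron expression in the $v$'s is $p$ times the same expression in the $u$'s. So we may cancel a factor $1+p$ to obtain relations on a single site. All single-site relations below hold for the $v$'s as well.

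In (C) we obtain $P=\alpha_1u_3$ and $P'=\alpha_2u_3$. All products of three or more electrons on one site then vanish. The right side of (19) becomes $\frac U2u_3v_\sigma+\alpha_1\alpha_2u_\sigma v_3$ for $ij=3\sigma$, its mirror image for $\sigma3$, and $Uu_3v_3$ for $33$. These are the values required by (6).

In (A), subtracting $\rho$ times (21) from (20) gives $ku_3=P-\rho P'$. Consequently

$$u_1u_2u_1=ku_3u_1,\quad u_1u_3=-\rho u_3u_1,\quad u_2u_1u_2=ku_2u_3,\quad u_3u_2=-\rho u_2u_3 .$$

Recall that $k=\alpha_1-\rho\alpha_2=\beta_1-\rho\beta_2$. The products $u_1\cdot(21)$ and $(20)\cdot v_1$ give

$$
\alpha_1u_3u_1=V_2Pv_1-u_1Q'+\beta_2u_1v_3,\qquad\rho\beta_2v_3v_1=Pv_1-V_1u_1Q'-\alpha_1u_3v_1 .
$$

Insert these into $[30]v_1+u_3u_1$. The terms $Pv_1$ cancel because $t_p=-J\beta_2/\alpha_1$. The terms $u_1Q'$ cancel because $\alpha_1\beta_1=1-J^2$. What remains is $(\frac U2+V_2)u_3v_1+\bar\varepsilon u_1v_3=[31]$.

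The cases $32$, $13$ and $23$ follow by symmetry. Both the family and the relations used are preserved by the spin flip. They are also preserved by the reflection that reverses all words and maps $u\leftrightarrow v$, $\alpha_\sigma\leftrightarrow\beta_{3-\sigma}$, $\rho\to1/\rho$, $\varepsilon\to\bar\varepsilon$.

For four electrons put $L_1=u_3u_1v_2$, $L_2=u_3u_2v_1$, $L_1'=u_1v_2v_3$ and $L_2'=u_2v_1v_3$. The products $u_1\cdot(21)\cdot v_2$ and $u_2\cdot(20)\cdot v_1$ give

$$\alpha_1L_1+\beta_1L_1'=V_2PQ,\qquad\alpha_2L_2+\beta_2L_2'=V_1P'Q'.$$

With $\Sigma=V_2PQ+V_1P'Q'$ we therefore have

$$
[30]v_3+u_3[03]=Uu_3v_3+\Sigma-\frac J{s^2}\left(\alpha_1\alpha_2u_3^2+\beta_1\beta_2v_3^2\right). \tag{22}
$$

The products $P\cdot(21)$, $P'\cdot(20)$, $(21)\cdot Q$ and $(20)\cdot Q'$ give

$$
\begin{aligned}
\alpha_2Pu_3&=PQ'-JkL_1-\beta_2Pv_3,&\rho\alpha_1P'u_3&=\rho P'Q+JkL_2-\rho\beta_1P'v_3,\\
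\beta_2v_3Q&=P'Q-JkL_1'-\alpha_2u_3Q,&\rho\beta_1v_3Q'&=\rho PQ'+JkL_2'-\rho\alpha_1u_3Q'.
\end{aligned}
$$

Combine them with coefficients $\alpha_1,-\alpha_2,\beta_1,-\beta_2$. Using $ku_3=P-\rho P'$, $kv_3=Q-\rho Q'$ and $k(\alpha_2-\beta_2)=\alpha_2\beta_1-\alpha_1\beta_2$, we get

$$
\alpha_1\alpha_2u_3^2+\beta_1\beta_2v_3^2=PQ'+P'Q-J\Sigma-(\alpha_1\beta_2+\alpha_2\beta_1)u_3v_3 .
$$

Finally, $\Sigma-J(PQ'+P'Q)=V_2k^2u_3v_3$ and $k^2+\rho(\alpha_1\beta_2+\alpha_2\beta_1)=s^2(1+\rho^2)$. So (22) equals $(U+V_1+V_2)u_3v_3=[33]$, as required.

In (B) the same subtraction gives $P=\rho P'$, so $u_\sigma P=Pu_\sigma=0$. We also need

$$
u_\sigma u_3=-\rho\,u_3u_\sigma. \tag{23}
$$

To prove it, take $q=\rho$. Then (8) gives

$$S=1+t\begin{pmatrix}\rho&1\\1&1/\rho\end{pmatrix},\qquad b=-\frac{sJ(x_1-x_2)(p+\rho\varepsilon)}{\rho G}\,(\rho,1).$$

Let $\hat u=\sum_ix_i^{n+1}Z_1(i)/F_-(x_i)$. By (17), the coefficient of $\mathbf Z_{12}$ in $u_2\hat u-\rho\hat uu_2$ is

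$$
p^n\,\frac{x_2F_+(x_1)-x_1F_+(x_2)}G\,(\rho,1)=p^n\,\frac{J(x_1-x_2)(p+\rho\varepsilon)}G\,(\rho,1).
$$

Hence $u_3=-(s/\rho)(u_2\hat u-\rho\hat uu_2)$. Now (23) follows from $u_2^2=0$, $u_1\hat u=-\hat uu_1$ and $u_1u_2=\rho u_2u_1$.

Put $X=\rho u_1v_2+u_2v_1$ and $Y=X-J(P+Q)$. Equation (20) reads $P+Q=JX+s(\varepsilon u_3+\rho v_3)$, and it gives

$$[30]=(\tfrac U2+V_2)u_3+\frac{\bar\varepsilon}{s\rho}Y,\qquad[03]=(\tfrac U2+V_1)v_3+\frac1sY .$$

Since $Xv_\sigma=u_\sigma Q$ and $u_\sigma X=Pv_\sigma$, the products $u_\sigma\cdot(20)$ and $(20)\cdot v_\sigma$ yield

$$Yv_\sigma=s\rho(u_\sigma v_3-\varepsilon u_3u_\sigma),\qquad u_\sigma Y=s(\varepsilon u_3v_\sigma-v_\sigma v_3).$$

These prove (19) for $3\sigma$ and $\sigma3$, with $W$ as in (5).

For $33$ we need $\{Y\}=0$, where $\{O\}=s(\varepsilon\rho u_3O+Ov_3)$. The products $P\cdot(20)$, $(20)\cdot Q$, $u_1\cdot(20)\cdot v_2$ and $u_2\cdot(20)\cdot v_1$ give

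$$\{P\}=PQ/\rho,\quad\{Q\}=\rho PQ,\quad\{u_1v_2\}=JPQ,\quad\{u_2v_1\}=JPQ/\rho .$$

So $\{Y\}=0$, and all three families are solvable.

We still have to show that no other values of $\omega_\sigma$ and $W$ are possible. This rests on the fact that *the products $\Psi$ of distinct configurations are linearly independent*, as functions of the $x_i$. We prove it by induction on $N$.

Suppose a finite combination vanishes, and let $n$ be the leftmost occupied site that occurs in it. Both $S$ and $b$ are regular at $x_1=0$. Hence the coefficient of $x_1^n$ comes only from terms in which the symbol with index 1 sits on site $n$.

By (8),

$$b(0,x)=\frac x{x-\tau}\,(\bar\beta_1,\bar\beta_2),\qquad\tau\ne0 .$$

The poles of $S$ and $b$ lie on $G=0$ and $p=-1$, so no other factor has a pole along $x_2=\tau$. The residue there isolates the configurations beginning with $a_3(n)$, and their coefficients vanish by the case $N-2$. The coefficients of those beginning with $a_\sigma(n)$ then vanish by the case $N-1$. This contradicts the choice of $n$.

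Now let a solvable $H'$ have the same two-body couplings as a member $H$ of the list. Amplitudes without double occupancy are fixed by $S$. The others are fixed by the eigenvalue equation at configurations whose occupied sites are far apart, which involves only two-body couplings. So $H$ and $H'$ have the same Bethe functions, and $(H-H')\Psi=0$. Independence gives $H=H'$, which completes the classification.

The Bethe ansatz equations for a ring of $L$ sites follow in the usual way. Passing to site-ordered fermion operators replaces $t$ by $-t$. Periodicity then becomes the eigenvalue problem of the inhomogeneous six-vertex transfer matrix built from (18). For $q^2\ne1$ and $N_2$ electrons of spin 2, its standard solution [13,14] gives

$$
x_j^L=\prod_{a=1}^{N_2}\frac{z_j-q\Lambda_a}{qz_j-\Lambda_a},\qquad\prod_{j=1}^N\frac{z_j-q\Lambda_a}{qz_j-\Lambda_a}=\prod_{a'\ne a}\frac{\Lambda_{a'}-q^2\Lambda_a}{q^2\Lambda_{a'}-\Lambda_a}, \tag{24}
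$$

with $z_j=z(x_j)$ and energy $E=-\sum_j(x_j+1/x_j)$. In (C) the function $z$ is a Möbius map, and (24) becomes the system of [4] for real $t_p$. In (A) and (B),

$$
z(x)=\frac{Jx^2+(\varepsilon-q)x-qJ\varepsilon}{Jx^2+(\varepsilon-1/q)x-J\varepsilon/q},\qquad q+\frac1q=\rho+\frac1\rho-\frac{k^2}\rho .
$$

So for real $q$ each member of (A) shares its Bethe equations with a member of (B), as observed for $\varepsilon=\pm1$ in [9].

We now discuss the new model further. It is not one of the earlier Hamiltonians in a different gauge. The product of the matrix elements of $h$ around the loop $30,12,03,21$ is $\bar\alpha_1\beta_1\bar\beta_2\alpha_2$. It is unchanged by rephasing the basis states. Spin flip, reflection and particle–hole transformations at most conjugate it.

This product is positive for model A of [9]. It is also positive whenever a doubly occupied site couples to only one combination of $12$ and $21$, as in (B), (C) and the $U_q(su(2))$ invariant chain of [10]. In (A) it equals $s^4\mathrm e^{-2i(\varphi_1-\varphi_2)}$. At fixed $J$ and $|\rho|<1$, varying $\varphi_2$ from $0$ to $\pi$ joins the two separate branches $\varepsilon=\pm1$ of model A.

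The conserved charges of (A) come from a boost combined with a derivative in the couplings, an idea used for the Hubbard chain in [17]. Where $1+\rho\varepsilon\ne0$ we may use $J,\varphi,\rho$ as coordinates, with $\alpha_1=\pm s(1+\rho\varepsilon)/|1+\rho\varepsilon|$. Put $c=\varepsilon+\bar\varepsilon$ and $R=\rho+1/\rho$. Then $2\Delta=-R+s^2\Xi$ with $\Xi=(R^2-4)/(R+c)$. Define a vector field on the couplings, and a function $\xi$, by

$$
\begin{gathered}
\dot J=s^2(\varepsilon-\bar\varepsilon),\qquad\dot\varepsilon=\varepsilon(\kappa-Jc),\qquad\dot\rho=k(\alpha_1-\beta_1)/J,\\
\kappa=(c+2\Delta)/J-Jc,\qquad\xi(x)=x^2+\kappa x+1 .
\end{gathered} \tag{25}
$$

In terms of the angles,

$$iJ\dot\varphi_1=-J^2(\cos\varphi_1+\rho\cos\varphi_2)\cos\varphi_2-2s^2\sin\varphi_1\sin\varphi_2,$$

and $\dot\varphi_2$ follows by the spin flip. The field is therefore smooth on all of (A), and it suffices to check identities at generic points.

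From $\dot R=-(\varepsilon-\bar\varepsilon)s^2\Xi/J$ and $\dot c=(\varepsilon-\bar\varepsilon)(\kappa-Jc)$ one finds $\dot\Delta=0$. Comparing the three coefficients in $x$ gives

$$
\dot F_\pm+\xi F_\pm'-\xi'F_\pm=J^{-1}\left[\varepsilon(1-2J^2)-q^{\mp1}\right]F_\pm ,
$$

where primes denote derivatives in $x$. So the four zeros of $F$ move with velocity $\xi$. Let $\delta$ be the dot derivative plus $\sum_i\xi(x_i)\partial_{x_i}$. Both $z$ and $\nu/\tilde\nu$ are ratios of quadratic factors of $F$, so $\delta$ only multiplies them by constants. By (18), $\delta S=0$.

Thus $\delta$ acts on the algebra as a derivation that annihilates the $Z$'s. Using $ka_3=a_1a_2-\rho a_2a_1$ we get

$$
\delta a_\sigma(n)=n(\mathfrak D+\kappa)a_\sigma(n),\qquad\delta u_3=n(\mathfrak D+2\kappa)u_3-\frac{\dot\rho}kP'-\frac{\dot k}ku_3. \tag{26}
$$

Let $\mathfrak D_+$ multiply $Z_\sigma(i)$ by $x_i$, so that $[\sigma0]=\mathfrak D_+u_\sigma$. On each $\mathbf Z_{ij}$ the equation for $\mathfrak Du_3$ reads $(1+p)(\mathfrak D_+u_3-[30])=[03]-[30]$. By (21),

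$$
[03]-[30]=\frac{\alpha_1-\beta_1}J\,(P'+Q'-\alpha_2u_3-\beta_2v_3)+(\bar t_p-\tfrac U2)u_3+(\tfrac U2-t_p)v_3 .
$$

The coefficients of $u_3$ and $v_3$ on the right are equal, by the formula for $U$ in (3). Hence

$$[30]=\mathfrak D_+u_3-(\dot\rho/k)P'+{\rm const}\cdot u_3 .$$

By (19), the operator $\sum_j(j+1)h_j$ acts on $\Psi$ by replacing one factor $a_i(n)$ at a time by $n\mathfrak Da_i(n)+[i0]_n$. Comparing with (26), we obtain for a suitable constant $\kappa'$

$$
\mathcal K\Psi=\Big(\delta+\sum_ix_i\Big)\Psi,\qquad\mathcal K=\sum_j\left[(j+1)h_j+\kappa j(n_{j1}+n_{j2})+\kappa'n_{j1}n_{j2}\right]. \tag{27}
$$

Now define

$$\mathcal Q_1=-H,\qquad\mathcal Q_{l+1}=\dot{\mathcal Q}_l+[\mathcal Q_l,\mathcal K].$$

Applying $\delta+\sum_ix_i$ to the eigenvalue equation of $\mathcal Q_l$ shows inductively that

$$\mathcal Q_l\Psi=\sum_ie_l(x_i)\,\Psi,\qquad e_1=x+1/x,\qquad e_{l+1}=\dot e_l+\xi e_l' .$$

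By the independence of the products $\Psi$, the $\mathcal Q_l$ commute with each other. A translation changes $\mathcal K$ by $\pm(\mathcal Q_1+\kappa N)$, which commutes with $\mathcal Q_l$. So $\mathcal Q_l$ is a translation invariant sum of terms acting on at most $l+1$ consecutive sites. The Laurent polynomial $e_l$ has degree exactly $l$, so the charges are linearly independent.

In summary, the solvable Hamiltonians (1) that satisfy (2) form exactly three families. For real couplings they reduce to the model of [4] and the two models of [9], so that list is complete. With complex couplings there is a new three parameter model, which has a Bethe solution for every electron number and infinitely many commuting local charges. The classification concerns solvability in the sense defined above. We have not studied the completeness of (24) on finite rings or the phase diagram of (A), and we have not constructed an $R$ matrix for it.
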